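# EQUIVARIANT COMPACTIFICATIONS OF NON-ARCHIMEDEAN FLAG DOMAINS

Claude

*Autonomous unpublished manuscript*

**Introduction.**

Fix a non-archimedean local field $K$, of any characteristic, and a complete algebraically closed extension $\mathbb K$. Let $G$ be a simply connected, absolutely almost simple group over $K$ with $G(K)$ non-compact. Let $X=G_{\mathbb K}/P_J$ be a flag variety, where $J\neq\emptyset$ indexes the simple roots outside the Levi factor of $P_J$. An ample line bundle on $X$ determines open analytic subspaces $Y^s\subseteq Y^{ss}$, formed by the points that are stable, resp. semistable, for every maximal $K$-split torus. When they coincide, the flag domain $Y^s$ has proper quotients by cocompact lattices ([PV], [V.1]).

In general Voskuil ([V.2] theorem 5.23) compactifies $Y^s$ by a space $Y^s_\chi$ on which a parabolic subgroup $P^\chi\subset G(K)$ acts. Neither $G(K)$ nor its lattices act on this space, and remark 5.24 of [V.2] leaves open whether its translates can be glued. We determine exactly when $P^\chi$ can be replaced by $G(K)$.

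Let $H\subseteq G(K)$ be a closed subgroup. An *$H$-compactification* of $Y^s$ is a reduced separated analytic space $Z$ without boundary, containing $Y^s$ as a dense open subspace, to which the action of $H$ extends. We require the action on the topological space $Z$ to be continuous, proper and cocompact. Then $Z/\Gamma$ is a proper analytic space for every torsion-free discrete cocompact subgroup $\Gamma\subseteq H$. Voskuil's space is a $P^\chi$-compactification. We do not assume that $Z$ is smooth or that it maps to $X$.

Our main result (theorem 4.4) is that **$Y^s$ has a $G(K)$-compactification if and only if one of the following holds:**

(1) $P_J$ is a Borel subgroup.

(2) $G$ is non-split of type $C_\ell$, $\ell\ge2$, and $J=\{1,\dots,\ell-1\}$.

(3) $G=SL_m(\mathcal D)$ for a central division algebra $\mathcal D$ over $K$, and $\gcd(m,\ j\in J)=1$.

The answer does not depend on the line bundle. For instance, there is no equivariant compactification for $Sp_4$ acting on $\mathbb P^3$, for $SU_3$ acting on $\mathbb P^2$, or for $SL_4$ acting on $Gr(2,4)$.

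We also describe the $G(K)$-compactifications. Each is an open subspace $Y^s\subseteq Z\subseteq Y^{ss}$ of $X$, obtained by removing one from each pair of opposite Schubert cells of weight zero. So there are only finitely many (theorem 5.4). If $G$ has $K$-rank one, every invariant choice of cells occurs, and some of the resulting spaces come from no line bundle (5.5, 5.6).

Restricting the symmetry to a lattice does not make gluing possible. An open subspace of $X$ on which a lattice acts properly and cocompactly is automatically $G(K)$-invariant (theorem 4.5). Outside the list no such non-empty subspace exists, and Voskuil's gluing question has a negative answer (4.6). What we leave open is stated in 5.7.

The list (1)–(3) is Voskuil's list of the varieties that carry an ample bundle with $Y^s=Y^{ss}$ ([V.1], [V.2] theorem 1.11; for split groups see also Kannan [K]). Its sufficiency follows from that work by varying the line bundle, and we include a proof only for completeness. The necessity and the description of all compactifications are new, as far as we know.

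Shram [Sh] recently proved, in much greater generality, that $G(K)$ acts cocompactly on $Y^{ss}$. That action is not proper when $Y^s\ne Y^{ss}$. Verjovsky [Ve] shows that symplectic quotients of Drinfeld's space in $\mathbb P^3$ are not compact. Choosing between opposite cells is an idea of Białynicki-Birula and Sommese [BS]. For Anosov subgroups of real groups it appears in the balanced thickenings of Kapovich, Leeb and Porti [KLP], with a converse due to Stecker [St]. Lemma 1.5 and theorem 5.5 are adapted from [KLP].

## §1. Schubert cells and stability

**1.1.** This section fixes notation and recalls how $G(K)$ acts on $X$. Analytic spaces are strictly $\mathbb K$-analytic spaces in the sense of [Be.1], [Be.2]. A variety and its analytification are denoted by the same letter. The $\mathbb K$-points are called *classical*; they are dense. Convergence refers to nets. We put $n=\dim X$ and fix a uniformizer $\pi$ of $K$.

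A *cocompact domain* is a non-empty $G(K)$-invariant open subset of $X$ on which $G(K)$ acts properly and cocompactly.

**1.2. Roots and weights.** Let $S$ be a maximal $K$-split torus and $T\supseteq S$ a maximal $K$-torus, with compatible orderings of their roots. Let $B$ be the corresponding Borel subgroup over $\mathbb K$ and $W$ the absolute Weyl group. The simple roots $\alpha_j$ and fundamental weights $\omega_j$, $1\le j\le\ell$, are numbered as in Bourbaki.

The ample line bundle corresponds to a weight $\lambda=\sum_{j\in J}n_j\omega_j$ with all $n_j>0$. It embeds $X$ in a projective space $\mathbb P(V)$ as the orbit of a highest weight line.

**1.3. Cells.** For a $K$-cocharacter $\epsilon$ of $G$, let $M(\epsilon)$ be its centraliser. Let $Q(\epsilon)$ be the parabolic subgroup of those $g$ for which $\epsilon(t)g\epsilon(t)^{-1}$ converges as $t\to0$. We call $\epsilon$ *extremal* if it is primitive and $Q(\epsilon)$ is a maximal proper parabolic $K$-subgroup. The extremal cocharacters are the $G(K)$-conjugates of the primitive generators $\epsilon_1,\dots,\epsilon_r$ of the edges of the dominant chamber of $S$.

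Let $\epsilon$ be extremal and let $F$ be a connected component of its fixed locus in $X$. Let $F^+$ (resp. $F^-$) consist of the points $x$ such that $\epsilon(t)x$ tends to $F$ as $t\to0$ (resp. $t\to\infty$). We call $F^+$ and $F^-$ *opposite cells*. The cells $F^+$ are the orbits of $Q(\epsilon)$, and $F^-$ is a cell for $\epsilon^{-1}$. There are finitely many cells up to the action of $G(K)$.

Suppose that $\epsilon$ takes values in $S$. The big cell centred at a $T$-fixed point of $F$ is an affine space $O=O_+\times O_0\times O_-$, on whose factors $\epsilon$ acts linearly with positive, zero and negative weights. One has
$$O\cap F=O_0,\qquad O\cap F^+=O_+\times O_0,\qquad O\cap F^-=O_0\times O_-.$$

**1.4. Stability.** Let $\mu(x,\epsilon)$ be minus the smallest weight of $\epsilon$ occurring in a vector $\tilde x$ above $x$. It does not change when $\epsilon$ is conjugated by an element of $Q(\epsilon)$, and the sets $\{x\mid\mu(x,\epsilon)\le c\}$ are Zariski closed. By the Hilbert–Mumford criterion, $Y^s$ (resp. $Y^{ss}$) is defined by $\mu(x,\epsilon)>0$ (resp. $\ge 0$) for all non-trivial $K$-cocharacters $\epsilon$. For dominant $\epsilon$ and $x\in BwP_J$ one has
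$$\mu(x,\epsilon)=-\langle w\lambda,\epsilon\rangle. \tag{$*$}$$
This is linear in $\epsilon$, so it suffices to test extremal cocharacters.

The function $\mu(\cdot,\epsilon)$ is constant on $F^+$ and strictly smaller on $\overline{F^+}-F^+$. Its value on $F^+$ is the *weight* $\mu(F^+)$. Opposite cells have opposite weights. Thus $X-Y^s$ is the union of the cells of weight $\le0$, and $X-Y^{ss}$ is the union of those of weight $<0$.

These unions are closed, because the spaces $G(K)/Q(\epsilon_i)(K)$ are compact. By $(*)$, every point lying over the generic point of $X$ is stable. Hence $Y^s$ is open and dense in $X$.

**1.5. Lemma.** *Let $\epsilon$ be an extremal cocharacter of $S$. Let $a_i\in S(K)$ satisfy $|\alpha(a_i)|\to0$ for all roots $\alpha$ with $\langle\alpha,\epsilon\rangle>0$. If $x_i\to x\in F^+$ and $a_ix_i\to y$, then $y\in\overline{F^-}$.*

*Proof.* Let $N$ be the unipotent radical of $Q(\epsilon)$. The action map $m:N\times F^-\to X$ is smooth, since $F^-$ is an orbit of $Q(\epsilon^{-1})$ and $NQ(\epsilon^{-1})$ is open in $G$. So $m$ is open. Its image contains $NF=F^+$. Hence $m(E\times F^-)$ is a neighbourhood of $x$ for some closed polydisc $E\subset N$ in root coordinates.

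Eventually $a_ix_i$ lies in the compact set $m(a_iEa_i^{-1}\times\overline{F^-})$. The polydiscs $a_iEa_i^{-1}$ shrink to $1$, so these sets shrink to $\overline{F^-}$. $\square$

**1.6. Corollary.** *Suppose that $g_i\to\infty$ in $G(K)$, that $x_i\to x$ and that $g_ix_i\to y$. Then there are opposite cells $F^\pm$ and $h\in G(K)$ with $x\in F^+$ and $y\in h\overline{F^-}$.*

*Proof.* By the Cartan decomposition, $g_i=k_ia_ik_i'$, where $k_i,k_i'$ stay in a compact set and $a_i\in S(K)$ satisfies $|\alpha(a_i)|\le1$ for all positive roots. After passing to a subnet, $k_i$ and $k_i'$ converge and $|\alpha(a_i)|\to0$ for one simple relative root $\alpha$. Apply 1.5 to the corresponding $\epsilon_j$ and to the points $k_i'x_i$. $\square$

**1.7. Proposition.** *The group $G(K)$ acts properly on $Y^s$. If $Y^s=Y^{ss}$, then $Y^s$ is a cocompact domain.*

*Proof.* In 1.6 one of $F^\pm$ has weight $\le0$, so $x$ and $y$ are not both stable. This proves properness.

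For cocompactness we use minimal vectors, as in [PV] and [Sh]. Give $V$ the maximum norm of a basis of weight vectors. Let $x\in Y^s$. For each $k\in G(K)$, the convex hull of the $S$-weights of $k\tilde x$ contains $0$ in its interior. Hence $\|ak\tilde x\|\to\infty$ as $a\to\infty$ in $S(K)$, locally uniformly in $k$. By the Cartan decomposition, $g\mapsto\|g\tilde x\|$ attains a minimum on $G(K)$. So the orbit of $x$ meets
$$D=\{y\in X\mid \|g\tilde y\|\ge\|\tilde y\|\text{ for all }g\in G(K)\}.$$
The set $D$ is closed in $X$, hence compact, and it lies in $Y^{ss}$. $\square$

## §2. Compactifications lie in the flag variety

**2.1.** In this section $Z$ is a reduced separated analytic space without boundary that contains $Y:=Y^s$ as a dense open subspace. We assume that the action of $G(K)$ extends to a continuous action on $Z$ by automorphisms. Properness and cocompactness are not needed. We show that the Lie algebra $\mathfrak g$ of $G_{\mathbb K}$ acts on $Z$, and we recover a map $Z\to X$ from its stabilisers.

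Let $(\mathcal Z,\mathcal Y)$ be either $(Z,Y)$ or $(Z\times X,Y\times X)$. In both cases $\mathcal Z$ is reduced, equidimensional and without boundary, and $\mathcal Y$ is dense. All norms below are supremum norms.

**2.2. Lemma.** *Let $A$ be an affinoid neighbourhood of $z\in\mathcal Z$. There are affinoid domains $A_0\subseteq A_1\subseteq A$ and a number $0<\theta<1$ such that $A_0\subset\mathcal Y$, $A_1$ is a neighbourhood of $z$, and*
$$\|f\|_{A_1}\le\|f\|_{A_0}^{\theta}\,\|f\|_A^{1-\theta}\qquad\text{for all }f\in\mathcal O(A).$$

*Proof.* Choose a Noether normalisation $p$ from $A$ onto a closed unit polydisc. The algebra $\mathcal O(A)$ is torsion-free over the Tate algebra, and $p$ is open ([Be.1] 3.2.4). Since $\mathcal Z$ has no boundary, $z$ is an inner point of $A$. So $p(z)$ lies in an open residue polydisc $E$, and $p^{-1}(E)$ is open in $\mathcal Z$ ([Be.1] §2.5).

Choose a classical point $b\in E$ for which the number of points of $p^{-1}(b)\cap\mathcal Y$ is maximal. Then $p^{-1}(b)\subset\mathcal Y$. Otherwise take $y\in p^{-1}(b)-\mathcal Y$ and a classical point $y'\in\mathcal Y$ close to $y$. As $p$ is open, the fibre through $y'$ has points of $\mathcal Y$ close to each point of $p^{-1}(b)\cap\mathcal Y$. It also contains $y'$, which contradicts maximality.

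Let $A(s)$ be the inverse image of the closed polydisc with centre $b$ and radius $s\in|\mathbb K^*|$, $s\le1$. For small $s_0$ one has $A(s_0)\subset\mathcal Y$. For $s_1<1$ close to $1$, the domain $A(s_1)$ is a neighbourhood of $z$.

If $t^d+c_1t^{d-1}+\dots+c_d$ is the minimal polynomial of $f$ over the Tate algebra, then
$$\|f\|_{A(s)}=\max_i\|c_i\|_s^{1/i},$$
where $\|\cdot\|_s$ is the Gauss norm of radius $s$ at $b$. Hence $\log\|f\|_{A(s)}$ is a convex function of $\log s$. Take $A_i=A(s_i)$ and define $\theta$ by $s_1=s_0^\theta$. $\square$

**2.3. Lemma.** *Let $A\subset\operatorname{Int}A'$ be affinoid neighbourhoods of $z\in\mathcal Z$ such that $gA\subseteq A'$ for all $g\in G(K)$ near $1$. Let $f\in\mathcal O(A')$ and $\xi\in\mathfrak g$. Then the derivative $\xi f$, defined on $\mathcal Y\cap A'$, extends analytically to a neighbourhood of $z$. If $f$ vanishes on $E\cap A'$ for a $G(K)$-invariant subset $E$, then $\xi f$ vanishes on $E$ near $z$.*

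*Proof.* By linearity we may assume that $\xi$ is defined over $K$. Choose a germ of a $K$-analytic curve $u$ in $G$ with $u(0)=1$ and $u'(0)=\xi$. For small $t\in K$ the functions $f_t:=f\circ u(t)$ lie in $\mathcal O(A)$, and $\|f_t\|_A\le\|f\|_{A'}$.

Take $A_0,A_1,\theta$ as in 2.2. On $\mathcal Y$ the action is the restriction of an algebraic action. So on $A_0$ the function $f_t$ is a convergent power series in $t$, with linear coefficient $\xi f$.

Choose an integer $N$ with $N\theta>1-\theta$, distinct elements $t_0,\dots,t_N\in K$, and $c_i\in K$ such that $\sum_ic_it_i^j=\delta_{j1}$ for $0\le j\le N$. For large $k$ put
$$d_k=\pi^{-k}\sum_ic_i\,f_{\pi^kt_i}\in\mathcal O(A).$$
Then $\|d_k\|_A=O(|\pi|^{-k})$ and $\|d_k-\xi f\|_{A_0}=O(|\pi|^{kN})$. Lemma 2.2 gives
$$\|d_{k+1}-d_k\|_{A_1}=O\big(|\pi|^{k(N\theta-1+\theta)}\big).$$
As $A_1$ is reduced, the $d_k$ converge in $\mathcal O(A_1)$. The same Taylor expansion shows that the limit equals $\xi f$ at every classical point of $\mathcal Y\cap A_1$. Finally, if $f$ vanishes on $E\cap A'$, then every $d_k$ vanishes on $E\cap A$. $\square$

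The extension is unique, since $\mathcal Y$ is dense and $\mathcal Z$ is reduced. By continuity of the action, every point of $Z$ has arbitrarily small pairs $A\subset A'$ as in the lemma. So $\mathfrak g$ acts on $\mathcal O_Z$ by derivations. Taking products, we see that every classical point of $Z\times X$ also has arbitrarily small such pairs.

**2.4. Corollary.** *A non-empty $G(K)$-invariant Zariski closed subset $E\subseteq Z\times X$ has dimension at least $n$.*

*Proof.* Let $e=(z,x)$ be a smooth classical point of the reduced space $E$. By 2.3, each $\xi\in\mathfrak g$ defines a tangent vector to $E$ at $e$. These vectors project onto $T_xX$, because $\mathfrak g\to T_xX$ is surjective. $\square$

**2.5. Lemma.** *Let $Z'$ be a separated analytic space containing $Y$ as a dense open subspace. An étale morphism $Z'\to X$ that extends the inclusion of $Y$ is an open immersion.*

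*Proof.* The complement $R$ of the diagonal in $Z'\times_XZ'$ is open, and its two projections to $Z'$ are open maps. So both inverse images of $Y$ are open and dense in $R$. They are disjoint, since $Y\to X$ is a monomorphism. Hence $R$ is empty, and the morphism is an étale monomorphism. $\square$

**2.6. Theorem.** *The inclusion $Y\subset X$ extends to an equivariant open immersion $Z\to X$. In particular, the $G(K)$-compactifications of $Y^s$ are exactly the cocompact domains that contain $Y^s$.*

*Proof.* Let $\mathfrak p_x\subset\mathfrak g$ be the Lie algebra of the stabiliser of $x\in X$. It determines $x$: two parabolic subgroups share a maximal torus, and each is determined by its roots for this torus.

Consider the set of $(z,x)\in Z\times X$ such that all vector fields of $\mathfrak p_x$ vanish at $z$. It is Zariski closed and invariant. Its intersection with $Y\times X$ is the graph of the inclusion. Let $\widetilde Z$ be the union of its irreducible components that meet this graph, with the reduced structure. Then $\widetilde Z$ is invariant and of pure dimension $n$.

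A Zariski closed subset of $\widetilde Z$ that misses the graph has dimension $<n$. If it is also invariant, it is empty by 2.4. We use this twice.

The projection $p_1:\widetilde Z\to Z$ is proper, and it is surjective because its image contains $Y$. The locus in $Z$ over which $p_1$ is not an isomorphism is Zariski closed, invariant and disjoint from $Y$. Its inverse image is therefore empty, and $p_1$ is an isomorphism.

Likewise the ramification locus of $p_2:\widetilde Z\to X$ is empty. Now $X$ is smooth of dimension $n$, and $\widetilde Z$ has pure dimension $n$ and no boundary. So $p_2$ is étale. By 2.5, $p_2p_1^{-1}$ is an open immersion. The last assertion follows, since $Y^s$ is dense in $X$. $\square$

## §3. Fixed points of compact subgroups

**3.1.** Let $U=G(K)D$ be a cocompact domain, with $D$ compact. We show that certain points must belong to $U$, because they are limits of points with a large common stabiliser.

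We use the Bruhat–Tits building $\mathcal B$ of $G(K)$. It is a locally compact CAT(0) space on which $G(K)$ acts properly. The stabilisers of its points at infinity are the groups $Q(K)$, for $Q$ a proper parabolic $K$-subgroup. We also use that an open subgroup of $H(K)$ is Zariski dense in $H$, for any smooth connected $K$-group $H$.

**3.2. Lemma.** *Let $C\subset G(K)$ be a subgroup and $U^C$ its set of fixed points in $U$. Let $\epsilon$ be extremal and put $a=\epsilon(\pi)$.*

i) *If $C$ lies in no proper parabolic $K$-subgroup, then $U^C$ is compact.*

ii) *If $C$ is open in $M(\epsilon)(K)$, then $U^C\subseteq\bigcup_{k\in\mathbb Z}a^kD'$ for a compact set $D'\subset U$.*

iii) *If $C$ is open in $Q(\epsilon)(K)$, then $U^C\subseteq\bigcup_{k\le0}a^kD'$ for a compact set $D'\subset U$.*

*Proof.* The set $\Omega=\{g\mid gD\cap D\neq\emptyset\}$ is compact. If $C$ fixes $gd$ with $d\in D$, then $g^{-1}Cg\subseteq\Omega$. Fix $o\in\mathcal B$. It follows that $go$ lies in
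$$\Sigma=\{b\in\mathcal B\mid d(cb,b)\le R\text{ for all }c\in C\},\qquad R=\max_{\omega\in\Omega}d(\omega o,o).$$
Every accumulation point of $\Sigma$ at infinity is fixed by $C$. In case (i) the set $\Sigma$ is therefore bounded. So $g$ stays in a compact set, and the closed set $U^C$ is compact.

In case (ii), let $L$ be an axis of $a$. The only proper parabolic $K$-subgroups containing $M(\epsilon)$ are $Q(\epsilon^{\pm1})$. So the only points at infinity fixed by $C$ are the two ends of $L$. Suppose that $\Sigma$ contains points arbitrarily far from $L$. Since $a$ preserves $\Sigma$, we may assume that their projections to $L$ stay bounded. They then accumulate at a point at infinity that is not an end of $L$, a contradiction. Hence $g=a^kh$ with $h$ in a fixed compact set.

In case (iii) the same conclusion holds, and $C$ contains an element $u\ne1$ of the unipotent radical of $Q(\epsilon)$. The condition $g^{-1}ug\in\Omega$ bounds $a^{-k}ua^k$. So $k$ is bounded above, and it remains to enlarge $D'$. $\square$

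**3.3. Gauss points.** Let $H\subseteq G$ be a smooth $K$-subgroup. Let $X'\subseteq X$ be an irreducible locally closed subvariety stable under $H$, and let $O\cong\mathbb A^m$ be a Zariski open subset of $X'$, with coordinates $x_1,\dots,x_m$.

A *Gauss point* of $O$ is the Shilov point of a closed polydisc with classical centre and positive radii. It is fixed by every automorphism of that polydisc. Gauss points are dense in $X'$. They depend continuously on the radii, also when some radii tend to $0$.

**3.4. Lemma.**

i) *Any two Gauss points of $O$ are joined by a compact path of Gauss points that are all fixed by one open subgroup of $H(K)$.*

ii) *Suppose that $H$ preserves the closure of $\{x_1=\dots=x_k=0\}$. Let $\zeta_s$ be the Gauss point with centre $0$, whose first $k$ radii equal $s$ and whose other radii equal $1$. Then one open subgroup of $H(K)$ fixes all $\zeta_s$ with $0<s\le1$.*

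*Proof.* As $h\to1$ in $H(K)$, the functions $x_i\circ h-x_i$ tend to $0$ uniformly on any given closed polydisc. So a small open subgroup preserves all polydiscs inside a given one whose radii are bounded below by a given positive number. For (i), increase the radii of the two polydiscs until they coincide.

For (ii), take an open subgroup that preserves the unit polydisc. For $h$ in it and $i\le k$, the function $x_i\circ h$ is a power series with coefficients of absolute value $\le1$. Each of its monomials involves one of $x_1,\dots,x_k$. So $h$ preserves the polydisc of $\zeta_s$. $\square$

**3.5. Proposition.** *A cocompact domain $U$ contains all Gauss points of every big cell of $X$. It is dense and connected.*

*Proof.* Since $U$ is open, it contains some Gauss point of the big cell. Join it to any other one by a path as in 3.4(i), with $H=G$. By 3.2(i), the intersection of $U$ with the path is compact as well as open. So it is the whole path. The Gauss points form a connected dense subset of $X$, which gives the rest. $\square$

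**3.6. Proposition.** *Let $H\subset G$ be a connected reductive $K$-subgroup that lies in no proper parabolic $K$-subgroup. Then every classical fixed point of $H$ in $X$ belongs to every cocompact domain. If such a point exists and $H(K)$ is not compact, then $X$ contains no cocompact domain.*

*Proof.* Take a big cell centred at the fixed point $x$, and apply 3.4(ii) with $k=n$. This gives Gauss points $\zeta_s\to x$ that are fixed by one open subgroup $C\subseteq H(K)$. They lie in $U^C$ by 3.5, and $U^C$ is compact by 3.2(i). Hence $x\in U$. The stabiliser of $x$ in $G(K)$ is then compact, and it contains the closed subgroup $H(K)$. $\square$

## §4. Existence of compactifications

**4.1.** We now construct a subgroup $H$ as in 3.6 for every pair $(G,X)$ outside the list of the introduction. We need two facts about groups over $K$. One is the list of their indices ([T.1] table II, [T.2] §4). The other is that every semisimple $K$-group contains an anisotropic maximal torus ([KP] §10.5). We regard $B_2$ as $C_2$ and $D_3$ as $A_3$.

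**4.2. Lemma.** *Suppose that $G$ is not an inner form of type $A$. Let $\alpha$ be a dominant absolute root. If $G$ is non-split of type $C_\ell$, assume that $\alpha$ is short. Then $\alpha^\vee$ is defined over $K$, and $Q(\alpha^\vee)$ is a maximal proper parabolic $K$-subgroup.*

*Proof.* It suffices to check that the simple roots not orthogonal to $\alpha$ form one distinguished orbit of the index. This is clear for split groups, where they reduce to a single node. The other cases are as follows.

| Type | Nodes not orthogonal to $\alpha$ | Nodes distinguished in every non-split isotropic form |
|---|---|---|
| ${}^2A_\ell$ | $\{1,\ell\}$ | the orbit $\{1,\ell\}$ |
| $B_\ell$, $\ell\ge3$ | $2$ (long), $1$ (short) | $1,\dots,\ell-1$ |
| $C_\ell$, $\ell\ge2$ | $2$ (short) | the even nodes |
| $D_\ell$, $\ell\ge4$ | $2$ | $2$ |
| $E_6$ | $2$ | $2,4$ |
| $E_7$ | $1$ | $1,3,4,6$ |

Groups of type $E_8$, $F_4$ and $G_2$ are split over $K$. $\square$

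**4.3. Proposition.** *Suppose that none of* (1)–(3) *holds. Then $G$ has a connected reductive $K$-subgroup $H$ that lies in no proper parabolic $K$-subgroup, has a fixed point in $X(\mathbb K)$, and has non-compact $H(K)$.*

*Proof.* Suppose first that $G$ is not an inner form of type $A$. Since (1) fails, the Levi factor of $P_J$ has a root. Since (2) fails, it has a short root if $G$ is non-split of type $C_\ell$. So it has a root of the same length as some root $\alpha$ as in 4.2.

The maximal split central torus of $M=M(\alpha^\vee)$ is the image of $\alpha^\vee$. By 4.1, $M$ has a maximal $K$-torus $T'$ whose split part is this image. As $T'$ is conjugate to $T$ under $M(\mathbb K)$, it has a root $\alpha'$ with coroot $\alpha^\vee$. This root is Galois invariant.

Let $H$ be generated by $T'$ and the root groups $U_{\pm\alpha'}$. It is a connected reductive $K$-group, and $H(K)\supset\alpha^\vee(K^*)$ is not compact. Roots of equal length are conjugate, so $H_{\mathbb K}$ lies in a conjugate of $P_J$.

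A proper parabolic $K$-subgroup containing $T'$ has the form $Q(\epsilon)$ for a non-trivial $K$-cocharacter $\epsilon$ of $T'$. It therefore equals $Q(\alpha^\vee)$ or the opposite group. Neither of these contains both $U_{\alpha'}$ and $U_{-\alpha'}$.

Now let $G=SL_m(\mathcal D)$, with $\mathcal D$ of degree $e$. Since (3) fails, $d=\gcd(m,\ j\in J)>1$. Choose a separable maximal subfield $E\subset M_{m/d}(\mathcal D)$. Its centraliser in $M_m(\mathcal D)$ is $M_d(E)$. Let $H$ be the $K$-group of elements of $GL_d(E)$ of reduced norm $1$. It is connected reductive, and $H(K)\supseteq SL_d(E)$ is not compact.

Over $\mathbb K$ the group $H$ preserves a decomposition of $\mathbb K^{me}$ into subspaces of dimension $d$. So it fixes a flag of type $J$. Finally, $H$ contains the norm one torus of a separable extension of $E$ of degree $d$. This is an anisotropic maximal torus of $G$, and so it lies in no proper parabolic $K$-subgroup. $\square$

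**4.4. Theorem.** *For any ample line bundle on $X$ the following are equivalent:*

a) *$Y^s$ has a $G(K)$-compactification.*

b) *$X$ contains a cocompact domain.*

c) *One of the conditions* (1), (2), (3) *of the introduction holds.*

*Proof.* By 2.6, (a) implies (b). By 3.6 and 4.3, (b) implies (c).

Assume (c). We claim that no $W$-conjugate of an $\epsilon_k$ is orthogonal to all $\omega_j$, $j\in J$.

In case (1) this is clear. In case (2), a vector orthogonal to $\omega_1,\dots,\omega_{\ell-1}$ has at most one non-zero standard coordinate, whereas $\epsilon_k$ has $2k$ of them. In case (3), $\epsilon_k$ is proportional to the vector with $ke$ entries $m-k$ and $(m-k)e$ entries $-k$, where $0<k<m$. Any permutation of this vector pairs with $\omega_j$ to an integer congruent to $-jk$ modulo $m$. If all these integers vanish, then $m$ divides $k$, which is absurd.

So the finitely many linear forms $\lambda'\mapsto\langle w\lambda',\epsilon_k\rangle$ on the span of the $\omega_j$, $j\in J$, are non-zero. Choose a rational ample weight $\lambda'$ outside their kernels, so close to $\lambda$ that the forms not vanishing at $\lambda$ keep their signs. By $(*)$,
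$$Y^s(\lambda)\subseteq Y^s(\lambda')=Y^{ss}(\lambda').$$
By 1.7, applied to an integral multiple of $\lambda'$, the larger space is a $G(K)$-compactification of $Y^s(\lambda)$. $\square$

**4.5. Theorem.** *Let $\Gamma\subset G(K)$ be a lattice. Let $U\subset X$ be a non-empty $\Gamma$-invariant open subset on which $\Gamma$ acts properly and cocompactly. Then $U$ is $G(K)$-invariant and is a cocompact domain.*

*Proof.* We first show that $G(K)$ acts properly on $U'=G(K)U$. A compact subset of $U'$ is covered by finitely many translates of a compact set $D\subset U$. So it suffices to bound the elements $g$ with $gD\cap D\ne\emptyset$.

Choose a compact open subgroup $C$ with $CD\subset U$. By the Howe–Moore theorem [HM], the action of $G(K)$ on $\Gamma\backslash G(K)$ is mixing. Hence $\Gamma Cg$ meets $\Gamma C$ for all $g$ outside a compact set. For such $g$ there is an element $\gamma\in\Gamma\cap CgC$. If $gD$ meets $D$, then $\gamma CD$ meets $CD$. This leaves finitely many possibilities for $\gamma$, and $g\in C\gamma C$ is bounded.

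Write $U=\Gamma D_0$ with $D_0$ compact. Then $U'=G(K)D_0$ is a cocompact domain, so it is connected by 3.5. Since $\Gamma$ acts properly on $U'$, the open set $U=\Gamma D_0$ is closed in $U'$. Hence $U=U'$. $\square$

**4.6. Corollary.** *Let $\Gamma$ be a lattice and $Z$ a $\Gamma$-compactification of $Y^s$. Suppose that the inclusion $Y^s\subset X$ extends to an étale morphism $Z\to X$. Then $Z$ is a $G(K)$-compactification, and one of* (1)–(3) *holds.*

*Proof.* By 2.5 the morphism is an open immersion. It is $\Gamma$-equivariant because $Y^s$ is dense. Apply 4.5 and 4.4. $\square$

A space glued from open subspaces of $X$, compatibly with their inclusions into $X$, has such an étale morphism. So outside the list, no gluing of open pieces of the spaces $g(Y^s_\chi)$ of [V.2] gives a compactification that is equivariant for even one lattice.

## §5. Description of the compactifications

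**5.1.** We show that a compactification is determined by finitely many binary choices. A cell is *omitted* by a cocompact domain $U$ if it does not meet $U$.

A *tie-breaking* is a $G(K)$-invariant set $\mathcal T$ of cells of weight zero that contains exactly one member of each pair of opposite cells of weight zero. There are only finitely many tie-breakings. We put
$$Z_{\mathcal T}:=Y^{ss}-\bigcup_{F^+\in\mathcal T}F^+.$$

**5.2. Proposition.** *Let $U$ be a cocompact domain.*

i) *Of two opposite cells exactly one is omitted.*

ii) *$X-U$ is the union of the omitted cells.*

*Proof.* Let $F^\pm$ be the cells of an extremal cocharacter $\epsilon$ of $S$. Put $a=\epsilon(\pi)$ and take the chart $O$ of 1.3. Since $a$ fixes $F$ pointwise, $F$ does not meet $U$.

Suppose that $F^+$ meets $U$. We claim that $U$ contains every Gauss point of $O_+\times O_0$. It contains one of them. Join it to any other by a path $I$ as in 3.4(i), with $H=Q(\epsilon)$. By 3.2(iii) there is a compact set $D'\subset U$ such that each $y\in I\cap U$ satisfies $a^ky\in D'$ for some $k\ge0$. The sets $a^kI$ approach $F$ uniformly as $k\to\infty$, so they miss $D'$ for large $k$. Hence $I\cap U$ is compact and open in $I$. This proves the claim. The same holds for $F^-$.

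Suppose that both cells meet $U$. Let $E_+,E_0,E_-$ be the unit polydiscs of the three factors of $O$. Let $\eta_k$ be the Gauss point of $E_+\times E_0\times a^{-k}E_-$. As $k\to\infty$, the points $\eta_k$ tend to the Gauss point of $E_+\times E_0$, and the points $a^k\eta_k$ tend to that of $E_0\times E_-$. Both limits lie in $U$. This contradicts properness.

To see that one of the cells does meet $U$, apply 3.4(ii) to $H=M(\epsilon)$ and the subspace $O_0\subset O$. The resulting points $\zeta_s$ lie in $U$ by 3.5, and they tend to a point of $F$. By 3.2(ii) there are integers $k_s$ such that, along a subnet, $a^{k_s}\zeta_s$ tends to a point $y\in U$. Since $F\cap U=\emptyset$, we may assume that $k_s\to+\infty$ or $k_s\to-\infty$. By 1.5, $y$ lies in $\overline{F^-}$ or in $\overline{F^+}$. As $U$ is open, this proves (i).

Now let $x\notin U$. By 3.5 there are $x_i\in U$ with $x_i\to x$. By cocompactness we may assume that $g_ix_i\to y\in U$ for suitable $g_i\in G(K)$. Then $g_i\to\infty$, since $x\notin U$. By 1.6, $x$ lies in a cell $F^+$ such that $\overline{F^-}$, and hence $F^-$, meets $U$. By (i), $F^+$ is omitted. $\square$

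**5.3. Lemma.** *Every cell of positive weight meets $Y^s$.*

*Proof.* Let $F^+$ be such a cell, for a dominant extremal cocharacter $\epsilon$. Suppose that a point over the generic point of $F^+$ is not stable. Then there is a non-trivial $K$-cocharacter $\epsilon'$ with $\mu(\cdot,\epsilon')\le0$ on all of $\overline{F^+}$.

The groups $Q(\epsilon)$ and $Q(\epsilon')$ share a maximal $K$-split torus. Conjugating $\epsilon'$ first in $Q(\epsilon')(K)$ and then by an element of $Q(\epsilon)(K)$, we may assume that $\epsilon'$ takes values in $S$.

Let $\Pi$ be the set of weights $w\lambda$ with $wP_J\in\overline{F^+}$. Let $W_M$ be the relative Weyl group of $M(\epsilon)$. Since $M(\epsilon)$ preserves $\overline{F^+}$,
$$\langle\beta,v\epsilon'\rangle\ge0\qquad\text{for all }\beta\in\Pi,\ v\in W_M.$$
The average of the $v\epsilon'$ is a multiple $c\epsilon$. The set $\Pi$ contains $\lambda$, with $\langle\lambda,\epsilon\rangle>0$. It also contains a weight $\beta_0$ with $\langle\beta_0,\epsilon\rangle=-\mu(F^+)<0$. Therefore $c=0$, and all the displayed inequalities are equalities.

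One can pass from $\beta_0$ to $\lambda$ by simple reflections that raise the weight. This chain stays in $\Pi$, because $\overline{F^+}$ is closed and $B$-stable. Some step uses a simple root $\alpha$ with $\langle\alpha,\epsilon\rangle>0$. Hence $\langle\alpha,v\epsilon'\rangle=0$ for all $v\in W_M$.

The restriction of $\alpha$ to $S$ is the unique simple relative root outside $M(\epsilon)$. Its $W_M$-translates span the rational character space of $S$, since the relative Dynkin diagram is connected. So $\epsilon'$ is trivial, a contradiction. $\square$

**5.4. Theorem.** *Every $G(K)$-compactification of $Y^s$ equals $Z_{\mathcal T}$ for a unique tie-breaking $\mathcal T$. In particular it is smooth and lies in $Y^{ss}$, and there are only finitely many of them.*

*Proof.* By 2.6 the compactification is a cocompact domain $U\supseteq Y^s$. By 5.3 it omits no cell of positive weight. By 5.2(i) it omits all cells of negative weight, and the omitted cells of weight zero form a tie-breaking $\mathcal T$. By 5.2(ii), $U=Z_{\mathcal T}$. If also $U=Z_{\mathcal T'}$, then $\mathcal T'\subseteq\mathcal T$, so the two are equal. $\square$

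**5.5. Theorem.** *If $G$ has $K$-rank one, then $\mathcal T\mapsto Z_{\mathcal T}$ is a bijection from the tie-breakings onto the $G(K)$-compactifications of $Y^s$.*

*Proof.* It remains to show that $Z_{\mathcal T}$ is a cocompact domain. Put $\epsilon=\epsilon_1$, $a=\epsilon(\pi)$ and $Q=Q(\epsilon)$. Call a cell *removed* if it has negative weight or belongs to $\mathcal T$. Exactly one of two opposite cells is removed.

Let $\Theta$ and $\Theta^-$ be the unions of the removed cells for $\epsilon$ and for $\epsilon^{-1}$. They are closed by 1.4. So $Z_{\mathcal T}=X-G(K)\Theta$ is open, and the action on it is proper by 1.6.

Each fixed component $F$ of $\epsilon$ lies in one of $\Theta,\Theta^-$ and is disjoint from the other. It follows that $\Theta\cap\Theta^-=\emptyset$, because this closed $\epsilon$-stable subvariety has no fixed point. It also follows that $a^ky$ tends to $\Theta^-$ as $k\to\infty$, for every $y\notin\Theta$. Since $G(K)$ is doubly transitive on $G(K)/Q(K)$, the translates $g\Theta$ for distinct cosets $gQ(K)$ are disjoint. One of them is $\Theta^-$.

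Let $N^-$ be the unipotent radical of $Q(\epsilon^{-1})$. Choose a compact open subgroup $C\subset N^-(K)$ with $a^{-1}Ca\subseteq C$. Then $CQ(K)$ is open in $G(K)$, so the union of the $g\Theta$ with $g\notin CQ(K)$ is compact. Choose a compact neighbourhood $A$ of $\Theta$ that is disjoint from this union. Choose an open neighbourhood $A_1\subset A$ of $\Theta$ with $aA_1\subset A$. The open set
$$A_2=CA_1\cup\big(G(K)A_1-A\big)$$
contains $G(K)\Theta$. So $X-A_2$ is a compact subset of $Z_{\mathcal T}$. We show that it meets every orbit in $Z_{\mathcal T}$.

Suppose that the orbit of $x\in Z_{\mathcal T}$ lies in $A_2$. We may assume that $x_0:=x\in A_1$. If $x_{k-1}\in A_1$ lies in this orbit, then $ax_{k-1}\in A\cap A_2\subseteq CA_1$. So there are $c_k\in C$ with $x_k:=c_kax_{k-1}\in A_1$ for all $k\geq1$. Thus $x_k=a^ku_kx$, where
$$u_k=(a^{-k}c_ka^k)\cdots(a^{-1}c_1a).$$
The $u_k$ converge to an element $u\in C$, and $a^kuu_k^{-1}a^{-k}\in C$. Hence $a^kux\in CA$ for all $k$.

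The compact set $CA$ misses $\Theta^-$, since $A$ does and $C$ preserves $\Theta^-$. But $ux\notin\Theta$, so $a^kux$ tends to $\Theta^-$. This is a contradiction. $\square$

**5.6. Example.** Let $G=SL_2(\mathcal D)$ with $\mathcal D$ of degree $6$. Let $X$ be the variety of full flags in $\mathbb K^{12}$, and take $\lambda=(12,11,\dots,1)$. Up to $G(K)$ the cells correspond to the $6$-element subsets $I\subset\{1,\dots,12\}$, and opposite cells correspond to complementary subsets. For an ample weight $\lambda'$ the cell of $I$ has weight
$$\mu_{\lambda'}(I)=\sum_{i\notin I}\lambda'_i-\sum_{i\in I}\lambda'_i .$$
Put $p_i=\{i,13-i\}$ and
$$I_1=p_1\cup p_2\cup p_3,\quad I_2=p_1\cup p_4\cup p_5,\quad I_3=p_1\cup p_2\cup p_4,\quad I_4=p_1\cup p_3\cup p_5.$$
These four cells have weight zero for $\lambda$, and no two of them are opposite. So some tie-breaking $\mathcal T$ contains $I_1,I_2$ and neither of $I_3,I_4$. By 5.5, $Z_{\mathcal T}$ is a compactification. By 5.2(i) it meets the cells $I_3$ and $I_4$.

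Suppose that $Z_{\mathcal T}=Y^s(\lambda')$. Then $\mu_{\lambda'}$ is positive on $I_3,I_4$, and by 5.3 it is $\le0$ on $I_1,I_2$. This is impossible, because
$$\mu_{\lambda'}(I_1)+\mu_{\lambda'}(I_2)=\mu_{\lambda'}(I_3)+\mu_{\lambda'}(I_4).$$
So $Z_{\mathcal T}$ is a cocompact domain that is not the flag domain of any ample line bundle.

**5.7. Remark.** Two questions are not settled here. In $K$-rank at least two, theorem 4.4 decides whether some tie-breaking gives a compactification, but we do not determine which ones do. For a lattice $\Gamma$, corollary 4.6 assumes that the inclusion of $Y^s$ extends to an étale morphism to $X$. We do not exclude embeddings of $Y^s/\Gamma$ into proper spaces that lack this property. For $G(K)$ itself no such assumption is needed, by theorem 2.6.
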